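\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Physical measures by counting pairs]{Physical Measures for Partially Hyperbolic Attractors with Transversality: a Proof by Counting Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bortolotti on dynamically coherent partially hyperbolic attractors in dimension three. If the central direction is neutral, the stable foliation is Lipschitz and the stable projections of unstable leaves are transversal, then there are finitely many physical measures, and their basins cover almost all of the basin of attraction. The Lasota--Yorke inequality of the original proof is replaced by a count of the pairs of points lying on nearby stable leaves, which reduces to one geometric series.
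\end{abstract}

\maketitle

\section{Introduction}

This work concerns the statistics of typical orbits near a partially hyperbolic attractor. For uniformly hyperbolic attractors, Sinai, Ruelle and Bowen \cite{Sinai,Ruelle,Bowen} showed that almost every orbit is described by one of finitely many physical measures. The same is true when the central direction is mostly contracting \cite{BV} or mostly expanding \cite{ABV}. When the central exponent vanishes, there may be no physical measure at all \cite{CYZ}.

For surface endomorphisms, Tsujii \cite{fat,Tsujii} found that transversality between unstable curves can take the place of a sign for the central exponent. Bortolotti \cite{Bor} carried this mechanism to diffeomorphisms, by projecting along the stable foliation. More recently, Tsujii and Zhang \cite{TZ} used microlocal methods to treat a different class, the perturbations of time-one maps of generic volume-preserving Anosov flows, where the stable foliation need not be Lipschitz.

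Our purpose is to give a simpler proof of the main result of \cite{Bor}.

\begin{theo}[Bortolotti]
Let $\Lambda$ be a dynamically coherent partially hyperbolic attractor of a $C^r$ diffeomorphism of a $3$-manifold, $r\ge2$. Assume transversality \textup{(H1)}, neutrality of the central direction \textup{(H2)} and Lipschitz regularity of the stable foliation \textup{(H3$'$)}. Then $\Lambda$ carries finitely many physical measures, and almost every point attracted to $\Lambda$ lies in the basin of one of them.

If the coherence is robust and the stable foliation depends continuously on the map in the $C^1$ topology \textup{(H3)}, then the conclusion also holds for all nearby maps.
\end{theo}

Section 2 contains the precise statements. We use no lemma from \cite{Bor}. From (H2) we only need that area is expanded in the center-unstable direction, and we also obtain that the physical measures have disjoint supports.

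\subsection{Strategy of the proof}

As in \cite{Bor}, the main point is that stable projections of u-Gibbs states have $L^2$ densities. This amounts to showing that two independent random points lie on $r$-close local stable leaves with probability $O(r^2)$.

We iterate such a pair backwards until its points reach a fixed distance, say after $n$ steps. Let $\kappa$ and $\lambda$ be lower bounds for the central and unstable rates. At that moment, transversality confines the first point to a part of its unstable curve of length $O(r\kappa^{-n})$. Expansion then confines the second point to a part of its curve of length $O(r\lambda^{-n})$. The probability is therefore at most a constant times
\[
r^2\sum_{n\ge0}(\kappa\lambda)^{-n}.
\]
This count replaces Sections 3 and 4 of \cite{Bor}. It needs no boxes crossed by unstable curves, no decomposition of their iterates into components, no approximation of u-Gibbs states, no change of variables and no comparison of norms at different scales. Existence and finiteness of physical measures follow at once.

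On the covering of almost every point by the basins we say more than \cite{Bor} does. In Section 5.2.2 of its arXiv version, an $L^2$ product of densities is passed to the limit along a sequence of measures that is only known to converge weakly. We do not see how to justify this without an $L^2$ bound for that sequence, and the inequality of \cite{Bor} is stated only for u-Gibbs states. The difficulty is that (H1) says nothing about curves outside $\Lambda$. We show that a typical orbit which belongs to no basin must lie on the stable leaf of a center-unstable disc contained in $\Lambda$. The same count then applies to the area of that disc.

Several ideas are borrowed. The passage from $L^2$ projections to a lower bound for the volume of a basin, and the reduction of robustness to one range of stable distances, are from \cite{Bor}. Sorting pairs by their time of separation is the device of Peres and Solomyak \cite{PeS} for Bernoulli convolutions; related $L^2$ arguments in dynamics are in \cite{fat,Rams,Tsujii}. Topological crossings of projected unstable leaves are used by Avila, Crovisier and Wilkinson \cite{ACW} and by Crovisier and Potrie \cite{CP}. The latter also obtain open sets of attracted points from continua inside an unstable lamination, which is close to our last step.

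\subsection{Structure of the Work}

Section 2 gives the hypotheses and the results. Section 3 introduces the quantity to be estimated, and Section 4 carries out the count. Section 5 deduces the theorem.

\section{Definitions and Statements}

\subsection{Prerequisites}

Let $M$ be a closed Riemannian $3$-manifold with volume $m$, and let $f$ be a $C^2$ diffeomorphism of $M$. The \textbf{empirical measures} of a point $z$ are $\frac1n\sum_{k<n}\delta_{f^kz}$. The \textbf{basin} $B(\mu)$ of an invariant probability $\mu$ is the set of points whose empirical measures converge to $\mu$, and $\mu$ is \textbf{physical} if $m(B(\mu))>0$.

An \textbf{attractor} is a set $\Lambda=\bigcap_{n\ge0}f^n(U)$, where $U$ is open and $\overline{f(U)}\subset U$. Its basin is $B(\Lambda)=\bigcup_{n\ge0}f^{-n}(U)$. It is \textbf{partially hyperbolic} if $T_\Lambda M$ is the sum of three invariant line bundles $E^s,E^c,E^u$ such that, for all $n\geq0$,
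\[
\|Df^n|_{E^s}\|\le C\lambda_s^n,\qquad
C^{-1}(\lambda_c^-)^n\le\|Df^n|_{E^c}\|\le C(\lambda_c^+)^n,\qquad
\|Df^n|_{E^u}\|\ge C^{-1}\lambda_u^n,
\]
where $\lambda_s<\lambda_c^-<\lambda_c^+<\lambda_u$ and $\lambda_s<1<\lambda_u$. These bundles are H\"older continuous on $\Lambda$. The strong stable leaves $W^s$ foliate $B(\Lambda)$, and the strong unstable leaves $W^u$ of points of $\Lambda$ lie in $\Lambda$; see \cite{HPS,BDV}. An \textbf{unstable curve} is an arc of one of the latter, and $W^u_t(x)$ is the one of radius $t$ centered at $x$. Points of one stable leaf are forward asymptotic, so the basin of a measure on $\Lambda$ is a union of stable leaves.

The attractor is \textbf{dynamically coherent} if its points lie on invariant laminations $W^{cu}$ and $W^{cs}$, tangent along $\Lambda$ to $E^{cu}=E^c\oplus E^u$ and to $E^s\oplus E^c$. We put $W^c=W^{cu}\cap W^{cs}$ and use the usual local picture. The plaques $W^{cu}_\loc(x)$ and $W^c_\loc(x)$ have uniform size and depend continuously on $x\in\Lambda$ in the $C^1$ topology. We have $W^u(x)\subset W^{cu}(x)$. The center plaques through the points of $W^u_\loc(x)$ cover a neighborhood of $x$ in $W^{cu}_\loc(x)$.

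A \textbf{u-Gibbs state} is an invariant probability on $\Lambda$ whose conditional measures on unstable curves are absolutely continuous. A \textbf{u-set} is a non-empty compact invariant subset of $\Lambda$ that is a union of unstable leaves. We need the following general facts, which hold for every $C^2$ partially hyperbolic attractor.

\begin{prop}\label{p.gibbs}
\begin{enumerate}
\item On unstable curves of bounded length, the ratio between two values of a conditional density of a u-Gibbs state is bounded by a constant independent of the state. In particular, the support of a u-Gibbs state is a u-set.
\item The ergodic components of a u-Gibbs state are u-Gibbs states.
\item Every u-set carries a u-Gibbs state.
\item For $m$-almost every $z\in B(\Lambda)$, every accumulation point of the empirical measures of $z$ is a u-Gibbs state.
\end{enumerate}
\end{prop}

For (1)--(3) see \cite{PS} and \cite[Section 11.2]{BDV}. Item (4) is \cite[Theorem 11.15]{BDV} when $\Lambda=M$. In general it is \cite[Theorem C]{CYZ} combined with \cite[Theorem 3.4]{Led}.

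\begin{defi}[Condition (H3$'$)]
A \textbf{stable chart} $(Q,\pi)$ is a small open set $Q$ together with the first component $\pi:Q\to\Omega\subset\R^2$ of a bi-Lipschitz homeomorphism $Q\to\Omega\times(-1,1)$, such that the fibers of $\pi$ are stable segments, called plaques. We require the chart to extend to a neighborhood of $\overline Q$. The stable foliation is \textbf{Lipschitz} if stable charts cover $\Lambda$.
\end{defi}

Equivalently, the local stable projections onto transversal discs are uniformly Lipschitz. In a stable chart, $|\pi x-\pi y|$ is comparable to the distance between the plaques of $x$ and $y$. Hence $\pi$ is uniformly bi-Lipschitz on small center-unstable discs and on short unstable curves. Also, $m(\pi^{-1}A)$ is comparable to $\area(A)$ for $A\subset\Omega$.

\subsection{The Transversality Condition}

Two plane curves $\gamma_1,\gamma_2$ are \textbf{$\theta$-transversal at scale $r$} if the following holds for all $u_1\in\gamma_1$ and $u_2\in\gamma_2$ with $|u_1-u_2|<r$. The part of $\gamma_i$ within distance $r$ of $u_i$ lies in a cone with vertex $u_i$, and the directions of the first cone make angles at least $\theta$ with those of the second. Curves in a center-unstable leaf are read in a fixed atlas of the lamination. For two unstable curves, $d^s(\gamma_1,\gamma_2)$ denotes the least length of a stable segment from one of them to the local center-unstable manifold around the other.

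\begin{defi}[Condition (H1)]
There are $\epsilon_0,L>0$ such that each $\epsilon\in(0,\epsilon_0)$ admits $\theta,r>0$ with the following property. Let $\gamma_1,\gamma_2$ be unstable curves shorter than $L$ with $d^s(\gamma_1,\gamma_2)>\epsilon$. Let $W$ be a center-unstable disc at stable distance less than $\epsilon_0/2$ from both, all three lying in a product neighborhood of stable diameter less than $\epsilon_0$. Then the stable projections of $\gamma_1$ and $\gamma_2$ to $W$ are $\theta$-transversal at scale $r$.
\end{defi}

We only use a qualitative consequence of this condition.

\begin{defi}[Condition (T)]
Two distinct points $p,q\in\Lambda$ form a \textbf{crossing pair} if they lie in one plaque of a stable chart $(Q,\pi)$ and there are $c>0$ and neighborhoods $N_p,N_q\subset Q$ such that
\begin{equation}\label{e.cross}
|(\pi x-\pi y)-(\pi x'-\pi y')|\ge c\,\big(d(x,x')+d(y,y')\big)
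\end{equation}
whenever $x,x'$ lie on an unstable curve contained in $N_p$, and $y,y'$ lie on an unstable curve contained in $N_q$. Condition (T) holds if, for some $\epsilon_1>0$, any two distinct points of $\Lambda$ joined by a stable segment of length at most $\epsilon_1$ form a crossing pair.
\end{defi}

\begin{lemma}\label{l.T}
Conditions \textup{(H1)} and \textup{(H3$'$)} imply \textup{(T)}.
\end{lemma}

\begin{proof}
Take $\epsilon_1<\epsilon_0/2$ small, let $p,q$ be as in (T), and let $\epsilon$ be half the length of the stable segment between them. Near this segment, the stable projection $\pi$ to $W^{cu}_\loc(p)$, read in the atlas, is a stable chart. If $N_p$ and $N_q$ are small, then (H1) applies with this $\epsilon$ to unstable curves contained in them, and $\pi(N_p\cup N_q)$ has diameter less than $r$. So the vectors $v=\pi x'-\pi x$ and $w=\pi y'-\pi y$, if non-zero, make an angle at least $\theta$. Hence $|v-w|\ge\sin(\theta/2)(|v|+|w|)$. This gives \eqref{e.cross}, because $\pi$ is bi-Lipschitz on short unstable curves.
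\end{proof}

\subsection{Main Results}

The remaining hypotheses of \cite{Bor} are the following.
\begin{itemize}
\item[(H2)] $\lambda_c^-<1<\lambda_c^+$ and $\lambda_c^+<(\lambda_c^-)^2\lambda_u$.
\item[(H3)] For $f$ near $f_0$, the stable foliation of $f$ is $C^1$ on a fixed neighborhood of the attractor, and it converges to that of $f_0$ in the $C^1$ topology as $f\to f_0$.
\end{itemize}
Condition (H2) clearly implies
\begin{itemize}
\item[(H2$'$)] $\lambda_c^-\lambda_u>1$.
\end{itemize}

\begin{teoA}
Let $\Lambda$ be a dynamically coherent partially hyperbolic attractor of a $C^2$ diffeomorphism of a $3$-manifold. Assume \textup{(H1)}, \textup{(H2)} and \textup{(H3$'$)} or, more generally, \textup{(T)}, \textup{(H2$'$)} and \textup{(H3$'$)}. Then there are finitely many ergodic u-Gibbs states, and they are exactly the physical measures supported in $\Lambda$. Their supports are pairwise disjoint, and their basins cover $m$-almost all of $B(\Lambda)$.
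\end{teoA}

\begin{corB}
Let $f_0$ be a $C^r$ diffeomorphism of a $3$-manifold, $r\ge2$, with a robustly dynamically coherent partially hyperbolic attractor $\bigcap_{n\ge0} f_0^n(U)$ satisfying \textup{(H1)}, \textup{(H2)} and \textup{(H3)}. Then the conclusions of Theorem A hold for the attractor $\bigcap_{n\ge0} f^n(U)$ of every $f$ in a $C^r$ neighborhood of $f_0$.
\end{corB}

\section{Toolbox}

Until Section \ref{s.robust} we assume (T), (H2$'$) and (H3$'$). The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on a chart or a disc under consideration, but never on $r$ or on the number of iterates. We write $|\nu|$ for the mass of a measure and $\nu^2$ for $\nu\times\nu$.

\subsection{The Distance between Stable Leaves}

Choose $\kappa<\lambda_c^-$ and $\lambda\in(\max\{1,\lambda_c^+\},\lambda_u)$ with $\kappa\lambda>1$. We pass to an adapted metric, in which $Df$ contracts $E^s$ and multiplies lengths by more than $\kappa$ on $E^{cu}$ and by more than $\lambda$ on $E^u$. This does not affect the hypotheses, after decreasing $\epsilon_1$. Let $R>1$ be a Lipschitz constant for $f$ and $f^{-1}$.

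Fix a finite cover of $\Lambda$ by stable charts. Let $W^s_\loc(x)$ be the closed stable segment centered at $x$, of a fixed radius larger than the lengths of their plaques. For $A\subset\Lambda$ put
\[
A^s=\bigcup_{x\in A}W^s_\loc(x).
\]
This set is compact if $A$ is. Fix a small $\ell\le1/8$ such that, on unstable curves of length at most $2\ell$, arc length is at most twice the distance in $M$. Finally, fix $\delta>0$ much smaller than $\ell/R$, $\epsilon_1$ and the Lebesgue number of the cover.

For $x,y\in\Lambda$ with $d(x,y)\le2\delta$, define
\[
[x,y]=W^{cu}_\loc(x)\cap W^s_\loc(y),\qquad \Delta(x,y)=d(x,[x,y]).
\]
The function $\Delta$ is continuous, and vanishes exactly when $x\in W^s_\loc(y)$. If $d(x,y)\le\delta$ and $d(fx,fy)\le\delta$, then invariance of the leaves and the choice of $\kappa$ give
\begin{equation}\label{e.kappa}
f[x,y]=[fx,fy],\qquad \Delta(fx,fy)\ge\kappa\,\Delta(x,y).
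\end{equation}
If $x$ and the stable segment from $y$ to $[x,y]$ lie in a stable chart, or in its extension, then
\begin{equation}\label{e.compare}
c\,|\pi x-\pi y|\le\Delta(x,y)\le C\,|\pi x-\pi y|,
\end{equation}
because $\pi y=\pi[x,y]$ and $\pi$ is bi-Lipschitz on center-unstable discs.

\subsection{Admissible Measures}

Let $m_x$ be normalized arc length on $W^u_\ell(x)$. For a finite measure $\xi$ on $\Lambda$ put $\bar\xi=\int m_x\,d\xi(x)$. We call $\nu$ \textbf{admissible} if $\nu\le\bar\xi$ for some such $\xi$.

\begin{lemma}\label{l.adm}
\begin{enumerate}
\item If $\nu\le\bar\xi$ and $n\ge0$, then $f^n_*\nu\le\bar\xi_n$ for some $\xi_n$ with $|\xi_n|\le C|\xi|$.
\item Every u-Gibbs state satisfies $c\,\bar\mu\le\mu\le C\bar\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along an unstable leaf, the operation $\xi\mapsto\bar\xi$ replaces a density by its averages over intervals of radius $\ell$. So (2) follows from Proposition \ref{p.gibbs}(1). The measure $f^n_*m_x$ is carried by a curve of length at least $2\ell$. By the usual bounded distortion along unstable leaves, its density changes by a bounded factor over any arc of length $\ell$ in this curve. Hence $f^n_*m_x\le C\,\overline{f^n_*m_x}$. Integrating in $x$ gives (1), with $\xi_n=Cf^n_*\bar\xi$.
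\end{proof}

\subsection{The Energy}

For a finite measure $\nu$ on $\Lambda$, define
\[
P_0(r)=\{(x,y)\in\Lambda^2: d(x,y)\le\delta,\ \Delta(x,y)<r\},\qquad
\En(\nu)=\limsup_{r\to0}\frac{\nu^2(P_0(r))}{r^2}.
\]

\begin{lemma}\label{l.energy}
Suppose $\En(\nu)<\infty$. Then $\pi_*(\nu|_Q)$ has an $L^2$ density for every stable chart $(Q,\pi)$. Moreover, for every compact $A\subset\Lambda$,
\begin{equation}\label{e.volume}
\nu(A)^2\le C\,\En(\nu)\,m(A^s).
\end{equation}
\end{lemma}

\begin{proof}
Split $Q\cap\Lambda$ into finitely many Borel sets $Y$ of diameter less than $\delta$ on which \eqref{e.compare} holds. Let $\omega=\pi_*(\nu|_Y)$. Let $\omega_r(u)$ be the $\omega$-measure of the disc of radius $r$ about $u$, divided by its area. By Fubini's theorem,
\[
\int\omega_r(u)^2\,du\le r^{-2}\,\omega^2\{(u,v):|u-v|<2r\}\le r^{-2}\,\nu^2(P_0(Cr)).
\]
Since $\omega_r\,du\to\omega$ weakly, $\omega$ has a density in $L^2$ with squared norm at most $C\En(\nu)$. Adding over $Y$ gives the same for $\pi_*(\nu|_Q)$. For a chart of the fixed cover, the Cauchy--Schwarz inequality now gives
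\[
\nu(A\cap Q)^2\le C\En(\nu)\area(\pi(A\cap Q))\le C\En(\nu)\,m(A^s),
\]
and \eqref{e.volume} follows.
\end{proof}

\section{The Main Inequality}

For $n\ge0$, consider the pairs that stay close for $n$ steps and end in $P_0(r)$, and among them those that start at a definite distance:
\begin{align*}
P_n(r)&=\{(x,y)\in\Lambda^2: d(f^kx,f^ky)\le\delta\text{ for }0\le k\le n,\ \Delta(f^nx,f^ny)<r\},\\
S_n(r)&=\{(x,y)\in P_n(r): d(x,y)\ge\delta/R\}.
\end{align*}
By \eqref{e.kappa},
\begin{equation}\label{e.incl}
S_n(r)\subset S_0(r\kappa^{-n}).
\end{equation}

\begin{prop}[Main Inequality]\label{p.main}
Let $\nu\le\bar\xi$ and $\nu_N=f^N_*\nu$. For all $N\ge0$ and $r>0$,
\[
\nu_N^2(P_0(r))\le C|\xi|^2r^2+\nu^2(P_N(r)).
\]
Moreover, $\En(\mu)\le C$ for every u-Gibbs state $\mu$, with $C$ independent of $\mu$.
\end{prop}

\subsection{An Inequality using the Transversality}

The compact set
\[
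Z=\{(p,q)\in\Lambda^2:\delta/R\le d(p,q)\le\delta,\ \Delta(p,q)=0\}
\]
consists of crossing pairs, by (T).

\begin{lemma}\label{l.trans}
Let $\gamma_1,\gamma_2$ be unstable curves of length $2\ell$, and let $a>0$. The set of $x\in\gamma_1$ such that $(x,y)\in S_0(a)$ for some $y\in\gamma_2$ has length at most $Ca$.
\end{lemma}

\begin{proof}
Cover $Z$ by finitely many sets $N_p\times N_q$ on which \eqref{e.cross} and \eqref{e.compare} hold. By compactness, there is $\eta>0$ such that $W^u_\eta(x)\times W^u_\eta(y)$ lies in one of them whenever $(x,y)\in S_0(\eta)$. For $a\ge\eta$ the statement is trivial. For $a<\eta$, cut $\gamma_1$ and $\gamma_2$ into boundedly many arcs of length at most $\eta$. Suppose that $(x,y)$ and $(x',y')$ belong to $S_0(a)$ and to the same product of two arcs. Then
\[
c\,d(x,x')\le|\pi x-\pi y|+|\pi x'-\pi y'|\le Ca .
\]
So each product of arcs contributes a set of length at most $Ca$.
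\end{proof}

\subsection{Counting Pairs on Two Curves}

\begin{lemma}\label{l.count}
For all $x_1,x_2\in\Lambda$, $n\ge0$ and $r>0$,
\[
(m_{x_1}\times m_{x_2})(P_n(r))\le Cr\lambda^{-n},\qquad
(m_{x_1}\times m_{x_2})(S_n(r))\le Cr^2(\kappa\lambda)^{-n}.
\]
\end{lemma}

\begin{proof}
Fix $x$, and let $y,y'\in W^u_\ell(x_2)$ be such that $(x,y)$ and $(x,y')$ belong to $P_n(r)$. Then $d(f^ky,f^ky')\le2\delta$ for $0\le k\le n$. By induction, and since $4R\delta\le2\ell$, the unstable curve from $f^ky$ to $f^ky'$ has length at most $4\delta$ for these $k$.

For $k=n$ this curve lies in a chart of the fixed cover, and by \eqref{e.compare} its endpoints project within $Cr$ of $\pi f^nx$. Its length is therefore at most $Cr$. So the curve from $y$ to $y'$ has length at most $Cr\lambda^{-n}$, and
\[
m_{x_2}\{y:(x,y)\in P_n(r)\}\le Cr\lambda^{-n}\quad\text{for every }x.
\]
This proves the first bound. By \eqref{e.incl} and Lemma \ref{l.trans}, the points $x$ that contribute to $S_n(r)$ form a set of $m_{x_1}$-measure at most $Cr\kappa^{-n}$. Fubini's theorem gives the second bound.
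\end{proof}

\subsection{Proof of the Main Inequality}

If $(x,y)\in P_n(r)\setminus S_n(r)$, then $d(x,y)<\delta/R$, and so $(f^{-1}x,f^{-1}y)\in P_{n+1}(r)$. Hence
\[
\nu_k^2(P_n(r))\le\nu_k^2(S_n(r))+\nu_{k-1}^2(P_{n+1}(r)).
\]
Applying this $N$ times, we obtain
\[
\nu_N^2(P_0(r))\le\sum_{n=0}^{N-1}\nu_{N-n}^2(S_n(r))+\nu^2(P_N(r)).
\]
By Lemmas \ref{l.adm} and \ref{l.count}, the $n$-th term of the sum is at most $C|\xi|^2r^2(\kappa\lambda)^{-n}$. Since $\kappa\lambda>1$, the first assertion follows.

For a u-Gibbs state $\mu$ we have $\mu_N=\mu\le C\bar\mu$, so $\mu^2(P_N(r))\le Cr\lambda^{-N}$. Letting $N\to\infty$ gives
\begin{equation}\label{e.series}
\frac{\mu^2(P_0(r))}{r^2}\le\sum_{n\ge0}\frac{\mu^2(S_n(r))}{r^2},
\qquad\text{where}\quad\frac{\mu^2(S_n(r))}{r^2}\le C(\kappa\lambda)^{-n}.
\end{equation}
Thus $\En(\mu)\le C$. \qed

\section{Physical Measures}

\subsection{Existence of Physical Measures}

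\begin{prop}\label{p.exist}
There is $c>0$ such that $m(B(\mu))\ge c$ for every ergodic u-Gibbs state $\mu$.
\end{prop}

\begin{proof}
By Birkhoff's theorem there is a compact $A\subset B(\mu)\cap\Lambda$ with $\mu(A)\ge1/2$. Since $A^s\subset B(\mu)$, the claim follows from \eqref{e.volume} and Proposition \ref{p.main}.
\end{proof}

\subsection{Proof of Theorem A}

\subsubsection{Finiteness}

Distinct measures have disjoint basins. So there are only finitely many ergodic u-Gibbs states $\mu_1,\dots,\mu_k$, and all of them are physical. By Proposition \ref{p.gibbs} we have $k\ge1$, and every u-Gibbs state is a convex combination of the $\mu_i$. Let $K_i$ be the support of $\mu_i$.

\begin{lemma}\label{l.crossing}
Every u-set $K$ contains a crossing pair $(p,q)$. If $(Q,\pi)$ is its chart and $\eta>0$ is small, then $\pi W^u_\eta(p')$ meets $\pi W^u_\eta(q')$ for all $p',q'\in\Lambda$ close enough to $p,q$.
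\end{lemma}

\begin{proof}
Let $\mu$ be a u-Gibbs state carried by $K$. If $K^2\cap Z=\emptyset$, then $K^2\cap S_0(a)=\emptyset$ for small $a$, by compactness. By \eqref{e.incl}, each term of the series in \eqref{e.series} then vanishes for small $r$. Dominated convergence gives $\En(\mu)=0$, which contradicts \eqref{e.volume} with $A=\Lambda$. So there is $(p,q)\in K^2\cap Z$.

Parametrize $W^u_\eta(p)$ and $W^u_\eta(q)$ by arc length, as $\gamma_p$ and $\gamma_q$. By \eqref{e.cross}, the continuous map $(s,t)\mapsto\pi\gamma_p(s)-\pi\gamma_q(t)$ is injective on $[-\eta,\eta]^2$. It vanishes at the origin, so it has degree $\pm1$ there. Every uniformly close continuous map therefore has a zero. This applies to the map defined by $p'$ and $q'$.
\end{proof}

\begin{lemma}\label{l.disjoint}
The supports $K_1,\dots,K_k$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $K_i\cap K_j\ne\emptyset$, and apply Lemma \ref{l.crossing} to this u-set. Let $p'$ and $q'$ range over small neighborhoods of $p$ and $q$. These have positive measure for $\mu_i$ and $\mu_j$, respectively. The projected unstable curves meet and $\pi$ is Lipschitz, so for small $r$
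\[
(m_{p'}\times m_{q'})\{(x,y)\in Q^2:|\pi x-\pi y|<r\}\ge cr^2 .
\]
Let $\rho_i,\rho_j\in L^2$ be the densities of $\pi_*(\mu_i|_Q)$ and $\pi_*(\mu_j|_Q)$. Integrating in $p'$ and $q'$ and using Lemma \ref{l.adm}(2), we get
\[
r^{-2}\iint_{|u-v|<r}\rho_i(u)\rho_j(v)\,du\,dv\ge c .
\]
Letting $r\to0$ gives $\int\rho_i\rho_j>0$. But $\rho_i$ and $\rho_j$ are carried by the projections of $B(\mu_i)\cap Q$ and $B(\mu_j)\cap Q$, and basins are unions of stable leaves. So the two basins meet, and $i=j$.
\end{proof}

\subsubsection{The Problem of the Basins}

Let $E$ be the set of points of $B(\Lambda)\setminus\bigcup_iB(\mu_i)$ whose empirical measures accumulate only on u-Gibbs states. It is an invariant Borel set and a union of stable leaves. By Proposition \ref{p.gibbs}(4), we must prove that $m(E)=0$. Let $V$ be the largest open set with $m(E\cap V)=0$. It is invariant, and we shall show that $E\subset V$.

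Let $O$ be the invariant set of those $x\in\Lambda$ that have a neighborhood in $W^{cu}_\loc(x)$ contained in $\Lambda$. Suppose that a short center arc lies in $\Lambda$. The curves $W^u_\ell(y)$ through its points are disjoint, vary continuously, and lie in $\Lambda$ and in one center-unstable leaf. By invariance of domain, their interiors lie in $O$ when $y$ is interior to the arc. Conversely, each point of $O$ is interior to such an arc. Hence $O$ is a union of unstable leaves, and $\overline O$ is empty or a u-set.

\begin{lemma}\label{l.area}
Let $D\subset\Lambda$ be a small center-unstable disc about a point of $O$. Then the area measure of $D$ is admissible.
\end{lemma}

\begin{proof}
We first recall why unstable holonomy between center arcs is Lipschitz. Let $J,J'\subset\Lambda$ be short center arcs, with $|J|>0$, whose corresponding endpoints are joined by unstable curves of length at most $\ell$. We claim that $|J'|\ge c|J|$.

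Fix $\tau\in(\max\{1,\lambda_c^+\},\lambda)$, and put $J_j=f^{-j}J$ and $J'_j=f^{-j}J'$. Since $\tau>\lambda_c^+$, there is a first $n$ with $\max\{|J_n|,|J'_n|\}\ge\tau^{-n}$, and $n$ is large because the arcs are short. For $j\le n$, the set $J_j\cup J'_j$ has diameter at most $C\tau^{-j}$. By H\"older continuity, $\|Df^{-n}|_{E^c}\|$ varies by a bounded factor on $J\cup J'$. So $|J'|/|J|\ge c\,|J'_n|/|J_n|$. The short arc $J_n$ is at most twice as long as the distance between its endpoints, whence
\[
|J_n|\le2|J'_n|+4\ell\lambda^{-n}\le 2|J_n'|+\tfrac12\max\{|J_n|,|J'_n|\}.
\]
Thus $|J_n|\le4|J'_n|$, which proves the claim.

Now take a center arc $I\subset\Lambda$ through the center of $D$, and let $\xi$ be its arc length. As $D$ is small, each of its points is joined to $I$ by an unstable curve of length less than $\ell/2$. Let $D_r(w)\subset D$ be the disc of small radius $r$ about $w$, and let $J$ be a center arc of length $r/2$ starting at $w$. By the claim, the points $y\in I$ such that $W^u_{\ell/2}(y)$ meets $J$ have $\xi$-measure at least $cr$. For each of them, $m_y(D_r(w))\ge cr$. So $\bar\xi(D_r(w))\ge cr^2$, and the Vitali covering lemma gives $\area|_D\le C\bar\xi$.
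\end{proof}

\begin{lemma}\label{l.null}
If a plaque of a stable chart meets $O$, then it is contained in $V$.
\end{lemma}

\begin{proof}
Let $(Q,\pi)$ be the chart, and let $D\subset Q$ be a small open disc as in Lemma \ref{l.area}, centered on the plaque. Put $\nu=\area|_{D\cap E}$. It suffices to show that $\nu=0$, since $E$ then has zero volume in the open set $\pi^{-1}\pi D$.

Let $x,y\in D$ with $(x,y)\in P_N(r)$. Then $[x,y]=y$. By \eqref{e.kappa}, the point $f^Ny$ lies in $W^{cu}_\loc(f^Nx)$, within distance $r$ of $f^Nx$. This region has area at most $Cr^2$, and by (H2$'$) the Jacobian of $f^N|_D$ is bounded below independently of $N$. Hence $\nu^2(P_N(r))\le Cr^2$. The Main Inequality now gives $\sup_N\En(\nu_N)<\infty$.

Choose a compact $F\subset\Lambda\cap\bigcup_iB(\mu_i)$ with $\mu_i(F)\ge1/2$ for all $i$, and let $F_t$ be its closed $t$-neighborhood in $\Lambda$. Each $\nu_N$ is carried by $E$, and the stable leaves of $E$ avoid $F^s$. Applying \eqref{e.volume} to compact subsets of $F_t\cap E$, we get
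\[
\sup_N\nu_N(F_t)^2\le C\,m(F_t^s\setminus F^s).
\]
The right side tends to $0$ with $t$, because the compact sets $F_t^s$ decrease to $F^s$.

On the other hand, every u-Gibbs state gives $F$ mass at least $1/2$. So the orbit of each point of $D\cap E$ visits $F_t$ with lower frequency at least $1/2$. By Fatou's lemma,
\[
\tfrac12|\nu|\le\liminf_{N\to\infty}\frac1N\sum_{n<N}\nu_n(F_t)\qquad\text{for every }t>0.
\]
Therefore $\nu=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem A]
Let $z\in E$. The accumulation points of its empirical measures are convex combinations of the $\mu_i$. At least two of the $\mu_i$ occur in them, since $z$ lies in no basin. So the $\omega$-limit set $\omega(z)$ contains two of the supports, say $K_1$ and $K_2$. By Lemma \ref{l.disjoint} we can fix a small $\epsilon\in(0,d(K_1,K_2))$.

We claim that $K_1$ meets $\overline O$. The orbit of $z$ comes arbitrarily close to $K_1$, which is a union of unstable leaves. By the local product structure, there are center arcs $J_j\subset U$ with $|J_j|\to0$, each joining a point of $K_1$ to the local stable leaf of an iterate of $z$. Under iteration, one endpoint stays in $K_1$ and the other accumulates on $K_2$. So there is a first $n_j$ with $|f^{n_j}J_j|\ge\epsilon$, and $n_j\to\infty$. The center arcs $f^{n_j}J_j$ start on $K_1$, have lengths in $[\epsilon,R\epsilon]$, and lie in $f^{n_j}(U)$. A subsequence converges to a non-degenerate center arc that starts on $K_1$ and is contained in $\Lambda$. Its interior points belong to $O$, and the claim follows.

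Apply Lemma \ref{l.crossing} to the u-set $K_1\cap\overline O$, taking $p'\in O$ close to $p$, and $q'=q$. We find a plaque that meets both $W^u(p')\subset O$ and $W^u(q)\subset K_1$. By Lemma \ref{l.null}, the open set $V$ meets $K_1\subset\omega(z)$. So the orbit of $z$ enters $V$, and $z\in V$ by invariance.

Thus $E\subset V$ and $m(E)=0$. Finally, the basin of a physical measure supported in $\Lambda$ is a subset of $B(\Lambda)$ of positive volume. It meets some $B(\mu_i)$, so the measure equals $\mu_i$.
\end{proof}

\subsection{Proof of Corollary B}\label{s.robust}

Partial hyperbolicity and (H2$'$) are open conditions. Coherence and (H3$'$) hold near $f_0$ by assumption. It remains to verify (T) for $f$ near $f_0$.

Let $(Q,\pi)$ be a $C^1$ stable chart, and let $p\ne q$ be points of the attractor in one plaque. They form a crossing pair if and only if
\begin{equation}\label{e.lines}
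D\pi(E^u_p)\ne D\pi(E^u_q).
\end{equation}
Indeed, if these lines differ, then the chords of projected unstable curves near $p$ and near $q$ stay close to them, and \eqref{e.cross} follows as in Lemma \ref{l.T}. If they coincide, there are $x\in W^u_\loc(p)$ and $y\in W^u_\loc(q)$ tending to $p$ and $q$ with $|\pi x-\pi y|=o(d(x,p))$. This estimate holds in every stable chart, and it contradicts \eqref{e.cross} with $x'=p$ and $y'=q$. Note that \eqref{e.lines} is invariant under the dynamics, which preserves $E^u$ and the stable foliation.

By Lemma \ref{l.T}, $f_0$ satisfies (T) with some small $\epsilon_1$. Suppose that (T) fails, with this $\epsilon_1$, for a sequence $f_j\to f_0$. Then $f_j$ has a pair $(p_j,q_j)$ that violates \eqref{e.lines}, at a stable distance in $(0,\epsilon_1]$. Iterating backwards, we may assume that this distance lies in $[\epsilon_1/R,\epsilon_1]$, where $R$ is a common Lipschitz constant of the maps $f_j^{-1}$. A subsequence converges to a pair $(p,q)$ in the attractor of $f_0$, at a stable distance in the same interval.

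The unstable direction depends continuously on the point and on the map. By (H3), the stable projections onto a fixed smooth transversal converge in the $C^1$ topology. So $(p,q)$ violates \eqref{e.lines} for $f_0$, a contradiction. Hence (T) holds near $f_0$, and Theorem A applies. \qed

\begin{thebibliography}{99}

\bibitem{ABV} Alves, J.; Bonatti, C.; Viana, M.; \textbf{SRB measures for partially hyperbolic systems whose central direction is mostly expanding}, \textit{Invent. Math., 140, 351--398}, (2000).

\bibitem{ACW} Avila, A.; Crovisier, S.; Wilkinson, A.; \textbf{Minimality of strong foliations of Anosov and partially hyperbolic diffeomorphisms}, \textit{preprint}, (2025).

\bibitem{BDV} Bonatti, C.; D\'iaz, L.; Viana, M.; \textbf{Dynamics Beyond Uniform Hyperbolicity}, \textit{Encyclopaedia of Mathematical Sciences, vol. 102, Springer}, (2005).

\bibitem{BV} Bonatti, C.; Viana, M.; \textbf{SRB measures for partially hyperbolic systems whose central direction is mostly contracting}, \textit{Israel J. Math., 115, 157--193}, (2000).

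\bibitem{Bor} Bortolotti, R. T.; \textbf{Physical measures for certain partially hyperbolic attractors on 3-manifolds}, \textit{Ergodic Theory Dynam. Systems, doi:10.1017/etds.2017.24}; arXiv:1506.00966.

\bibitem{Bowen} Bowen, R.; \textbf{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, \textit{Lecture Notes in Math., vol. 470, Springer}, (1975).

\bibitem{CP} Crovisier, S.; Potrie, R.; \textbf{Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms}, \textit{preprint, arXiv:2607.04496}, (2026).

\bibitem{CYZ} Crovisier, S.; Yang, D.; Zhang, J.; \textbf{Empirical measures of partially hyperbolic attractors}, \textit{Comm. Math. Phys., 375, 725--764}, (2020).

\bibitem{HPS} Hirsch, M.; Pugh, C.; Shub, M.; \textbf{Invariant manifolds}, \textit{Lecture Notes in Math., vol. 583, Springer}, (1977).

\bibitem{Led} Ledrappier, F.; \textbf{Propri\'et\'es ergodiques des mesures de Sina\"\i}, \textit{Publ. Math. IH\'ES, 59, 163--188}, (1984).

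\bibitem{PeS} Peres, Y.; Solomyak, B.; \textbf{Absolute continuity of Bernoulli convolutions, a simple proof}, \textit{Math. Res. Lett., 3, 231--239}, (1996).

\bibitem{PS} Pesin, Y.; Sinai, Y.; \textbf{Gibbs measures for partially hyperbolic attractors}, \textit{Ergodic Theory Dynam. Systems, 2, 417--438}, (1982).

\bibitem{Rams} Rams, M.; \textbf{Absolute continuity of the SBR measure for non-linear fat baker maps}, \textit{Nonlinearity, 16, 1649--1655}, (2003).

\bibitem{Ruelle} Ruelle, D.; \textbf{A measure associated with Axiom A attractors}, \textit{Amer. J. Math., 98, 619--654}, (1976).

\bibitem{Sinai} Sinai, Y.; \textbf{Gibbs measures in ergodic theory}, \textit{Russian Math. Surveys, 27, 21--69}, (1972).

\bibitem{fat} Tsujii, M.; \textbf{Fat solenoidal attractors}, \textit{Nonlinearity, 14, 1011--1027}, (2001).

\bibitem{Tsujii} Tsujii, M.; \textbf{Physical measures for partially hyperbolic surface endomorphisms}, \textit{Acta Math., 194, 37--132}, (2005).

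\bibitem{TZ} Tsujii, M.; Zhang, Z.; \textbf{Perturbation of the time-1 map of a generic volume-preserving 3-dimensional Anosov flow}, \textit{preprint, arXiv:2604.18891}, (2026).

\end{thebibliography}

\end{document}
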